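\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[CR orbits in complex hyperbolic spaces]{CR orbits of arbitrary isometric actions\\ on complex hyperbolic spaces}
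\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous CR submanifolds of complex hyperbolic spaces, with no restriction on the acting group. They form six families, each built from a CR orbit of a unitary representation. We parametrize the latter by a theorem of Kempf--Ness type for parabolic subgroups. As an application, we list the examples of hypersurface type in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

Following Bejancu~\cite{Be}, a submanifold of a K\"ahler manifold is called CR if its tangent bundle is the orthogonal sum of a complex and a totally real distribution. It is of hypersurface type if the second distribution has rank one. We are interested in the CR submanifolds of the complex hyperbolic space $\C H^n$, $n\geq 2$, that are homogeneous, that is, orbits of a connected Lie group of isometries. The group need not be closed.

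Several classes of such orbits are understood. Berndt and Tamaru~\cite{BT} classified the homogeneous real hypersurfaces, and Di Scala, Ishi and Loi~\cite{DIL} showed that the complex examples are totally geodesic. Lagrangian orbits were studied by Hashinaga and Kajigaya~\cite{HK}, and homogeneous Lagrangian foliations were classified in~\cite{DDH}. Further examples come from the classification of polar actions~\cite{DDK}.

The closest earlier work is that of D\'iaz-Ramos, Dom\'inguez-V\'azquez and P\'erez-Barral~\cite{DDP}, who classified the CR orbits of subgroups of the solvable factor $AN$ of the Iwasawa decomposition of $\SU(1,n)$. For minimal orbits, the passage from subgroups of $AN$ to arbitrary groups was recently achieved by Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD}.
\medskip

The aim of this article is to remove the hypothesis on the group from~\cite[Theorem~A]{DDP}. We need some notation to state the result. Let $\g{k}_0\oplus\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ be the parabolic subalgebra of $\g{su}(1,n)$ determined by a point $o\in\C H^n$ and a point at infinity. Here $\g{a}=\R B$, $\g{g}_{2\alpha}=\R Z$, and $\g{k}_0\cong\g{u}(n-1)$ acts on $\g{g}_\alpha\cong\C^{n-1}$ in the standard way. We write $TX$ for $[T,X]$ when $T\in\g{k}_0$, $J$ for the complex structure, and $\ominus$ for orthogonal complement.

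Given any real subspace $\g{w}$ of $\g{g}_\alpha$, put
\[
\g{r}=\g{w}\cap(J\g{w})^\perp,\qquad V=\g{g}_\alpha\ominus(\g{w}\oplus J\g{r}),\qquad V_0=\g{g}_\alpha\ominus\C\g{w},\qquad V_1=V\ominus V_0.
\]
The map $J|_V$ followed by the orthogonal projection onto $V$ is skew-symmetric and invertible. We write its polar decomposition as $IC$. Thus $I$ is an orthogonal complex structure on $V$, and $C$ is positive definite and commutes with $I$. Now choose:
\begin{itemize}
\item a subalgebra $\g{q}\subset\g{k}_0$ and an element $T_0\in\g{k}_0$ that normalize $\g{w}$, with $[T_0,\g{q}]=0$;
\item vectors $\eta\in\g{r}$ and $v\in V$, which determine $\xi=J\eta+C^{1/2}v$;
\item a totally real subspace $\g{e}\subset V_0$ with $\C\g{e}\perp v$;
\item linear maps $\sigma\colon\g{q}\to\g{e}\oplus\g{g}_{2\alpha}$ and $\tau\colon\g{q}\to\g{r}$ that vanish on $[\g{q},\g{q}]$ and whose values are annihilated by $\g{q}$.
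\end{itemize}
Let $\g{q}_\eta=\{T\in\g{q}:T\eta=\tau(T)=0\}$ and $\g{l}=\g{q}_\eta\cap\ker\sigma$, and let $L$ be the connected group of unitary transformations of $(V,I)$ generated by $\g{l}$. We consider the condition
\begin{equation}\tag{$*$}\label{star}
\sigma(\g{q}_\eta)=\sigma(\g{q})\qquad\text{and}\qquad V_1+(\ker\sigma)v\subset\g{l}v+I\g{l}v.
\end{equation}
In the theorem, $\sigma$ and $\tau$ are zero whenever they do not appear in $\g{h}$. In its last two items, $\C H^n$ is regarded as the set of timelike lines of $\C^{1,n}$.

\begin{theoremA}
A homogeneous submanifold of $\C H^n$ is CR if and only if it is congruent to an orbit $H\cdot p$ in the following list such that the linear orbit $L\cdot v$ is CR and, in cases {\rm(i)--(iv)}, condition~\eqref{star} holds. Here $H$ is connected and has Lie algebra $\g{h}$.
\begin{enumerate}[\rm(i)]
\item $\g{h}=\{T+\sigma(T):T\in\g{q}\}\oplus\g{r}$ and $p=\Exp(\xi)(o)$, where $\g{w}=\g{r}$.
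\item $\g{h}=\{T+\sigma(T)+J\tau(T):T\in\g{q}\}\oplus\g{w}\oplus\g{g}_{2\alpha}$ and $p=\Exp(\xi)(o)$, where $\sigma(\g{q})\subset\g{e}$.
\item $\g{h}=\g{q}\oplus\R(B+T_0)\oplus\g{r}$ and $p=\Exp(v+yZ)(o)$, where $\g{w}=\g{r}$, $\eta=0$, $y\in\R$.
\item $\g{h}=\g{q}\oplus\R(B+T_0)\oplus\g{w}\oplus\g{g}_{2\alpha}$ and $p=\Exp(\xi)(o)$, where $Iv$, $T_0v\in\g{l}v$.
\item $H=\SO^0(1,k)\times L$ and $p=[x:v]$, where $2\leq k\leq n$, $L\subset\U(n-k)$, $x\in\C^{1,k}$ and $v\in\C^{n-k}$.
\item $H=L\subset\U(n)$ and $p=[1:v]$, where $v\in\C^n$, $\lVert v\rVert<1$.
\end{enumerate}
\end{theoremA}

We call $L\cdot v$ the \emph{core} of the orbit. If $\g{q}=0$ and $T_0=0$, the core is a point, \eqref{star} says that $\g{w}$ is a CR subspace, and (i)--(iv) become the four families of~\cite{DDP}. In general, $\g{w}$ need not be CR.

It remains to find the possible cores. One cannot expect a short list, since any orbit of any real representation of a compact group is totally real in the complexified representation. However, the cores can be parametrized by algebraic data. By Remark~\ref{rem:closure} it suffices to treat a compact connected group $L\subset\U(V)$, where $V$ is now any Hermitian vector space.

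A \emph{parabolic datum} consists of an irreducible closed subvariety $Y\subset V$ invariant under $L^\C$, a parabolic subgroup $P\subset L^\C$, and $P$-semi-invariant polynomials $f_1,\dots,f_r$ on $V$, such that
\[
O=\{x\in Y:f_1(x)\cdots f_r(x)\neq0\}
\]
is a single $P$-orbit. The weight of $f_j$ is the element $\gamma_j\in i\g{l}$ such that $f_j(e^Xx)=e^{\tr(\gamma_jX)}f_j(x)$ for all $X$ in the Lie algebra of $P$.

\begin{theoremB}
Let $L\subset\U(V)$ be compact and connected.
\begin{enumerate}[\rm(i)]
\item For any parabolic datum and any $s_1,\dots,s_r>0$, the function
\[
x\mapsto\lVert x\rVert^2-\sum_j s_j\log\lvert f_j(x)\rvert^2
\]
attains its minimum on $O$. All minimum points lie in one $L$-orbit, which is CR.
\item Every CR orbit of $L$ arises in this way.
\item Two choices give the same orbit if and only if they have the same variety $Y$ and their elements $\sum_js_j\gamma_j$ are conjugate under $L$.
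\end{enumerate}
\end{theoremB}

For $P=L^\C$ and constant $f_j$, this is the correspondence of Kempf and Ness~\cite{KN} between closed complex orbits and orbits on which the moment map vanishes; see also~\cite{GL}. Other antecedents are the description of coisotropic actions through open Borel orbits by Huckleberry and Wurzbacher~\cite{HW}, and that of Lagrangian orbits through open Stein orbits by Bedulli and Gori~\cite{BG}, who also minimize an exhaustion function.

For submanifolds of hypersurface type we get an explicit list. We leave out curves, which are always of this type.

\begin{corollaryC}
A homogeneous submanifold of $\C H^n$ of dimension greater than one is CR of hypersurface type if and only if it is congruent to one of the following:
\begin{enumerate}[\rm(a)]
\item A homogeneous real hypersurface of a totally geodesic $\C H^k$.
\item An orbit of dimension $2k-1$ of $\SO^0(1,k)$, $k\geq2$.
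\item The orbit through $\Exp(J\eta)(o)$ determined by $\g{h}=\g{so}(\g{r})\oplus\g{r}$, where $\g{r}\subset\g{g}_\alpha$ is totally real, $\dim\g{r}\geq2$ and $0\neq\eta\in\g{r}$.
\item The orbit through $\Exp(v)(o)$ determined by $\g{h}=\g{l}\oplus\g{a}\oplus\g{w}\oplus\g{g}_{2\alpha}$, where $\g{w}$ is complex, $\g{l}\subset\g{k}_0$ normalizes $\g{w}$, and $v\in\g{g}_\alpha\ominus\g{w}$ is a highest weight vector for $\g{l}$ of nonzero weight.
\item An orbit $L\cdot[1:v]$ of a compact semisimple group $L\subset\U(n)$. Here either $v$ is a sum of highest weight vectors, for one Borel subgroup, whose weights span a line; or $v=e^{iT}x$, where $L\cdot x$ is totally real, $0\neq T\in\g{l}\ominus\g{l}_x$, and $L_x$ is transitive on the unit sphere of $\g{l}\ominus\g{l}_x$.
\end{enumerate}
\end{corollaryC}

The two kinds of examples in (e) are familiar, as abstract CR manifolds, from~\cite{MN} and~\cite{AHR}. Different data in Theorem~A may give congruent submanifolds, and we do not study the congruence problem here.

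Section~2 contains the linear algebra and the facts about $\C H^n$ that we need. Theorem~A, Theorem~B and Corollary~C are proved in Sections~3, 4 and~5, respectively.

\section{Preliminaries}

\subsection{CR subspaces}\hfill

All dimensions are real. Let $E$ be a Hermitian vector space with complex structure $J$, real inner product $\langle\cdot,\cdot\rangle$ and K\"ahler form $\omega=\langle J\cdot,\cdot\rangle$. For a real subspace $W$, we put $W_c=W\cap JW$ and $W_r=W\cap(JW)^\perp$, and write $\rk W$ for the rank of $\omega|_W$, whose radical is $W_r$. Then $W$ is CR if and only if $W=W_c\oplus W_r$. Equivalently, the nonnegative integer
\begin{equation}\label{eq:delta}
\delta(W)=\rk W-\dim W_c=\rk W+\dim\C W-2\dim W
\end{equation}
vanishes. Since $(W^\perp)_c=(\C W)^\perp$ and $(W^\perp)_r=JW_r$, we have $\delta(W^\perp)=\delta(W)$. We will often use the identity
\begin{equation}\label{eq:comm}
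2\omega(Sv,Tv)=\langle J[S,T]v,v\rangle,\qquad S,T\in\g{u}(E),\ v\in E.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\g{l}\subset\g{u}(E)$ be a subalgebra such that $\g{l}v$ is CR. Assume that $S_1,S_2\in\g{u}(E)$ commute with each other and with $\g{l}$. If $S_1v+JS_2v\in\C\g{l}v$, then $S_1v$, $S_2v\in\g{l}v$.
\end{lemma}

\begin{proof}
By~\eqref{eq:comm}, $S_jv$ lies in the $\omega$-orthogonal complement of $\g{l}v$. As $\g{l}v$ is CR, this complement is $(\g{l}v)_r\oplus(\C\g{l}v)^\perp$. The components $x_j$ of $S_jv$ in the second summand satisfy $x_1=-Jx_2$. Hence $0=\omega(S_1v,S_2v)=\omega(x_1,x_2)=\lVert x_2\rVert^2$.
\end{proof}

For a real subspace $\g{w}\subset E$, define $\g{r}$, $V$, $V_0$, $V_1$, $I$ and $C$ as in the introduction, with $E$ in place of $\g{g}_\alpha$. This is possible because $J\g{r}$ is the radical of $\omega$ on $\g{w}^\perp$. We have $V_0=(\g{w}^\perp)_c=\ker(C-1)$, and $I=J$ on $V_0$. The eigenspaces of $C$ are the subspaces of constant K\"ahler angle of~\cite[\S2.3]{DDK}, where $I$ also appears. From now on, all complex notions for subspaces of $V$ refer to $I$.

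\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be a subspace of $\g{r}\times V$, and put
\[
W=\g{w}\oplus\{Ja+C^{1/2}u:(a,u)\in\Gamma\},\qquad U=\{u:(0,u)\in\Gamma\}.
\]
Let $\hat U$ be the projection of $\Gamma$ to $V$, and $\kappa$ the codimension in $\g{r}$ of its projection to $\g{r}$. Then $W$ is CR if and only if $U$ is CR and $V_1+\hat U\subset\C U$. Moreover, $\dim W_r=\dim U_r+\kappa$.
\end{lemma}

\begin{proof}
We have $W^\perp=\{Ja+C^{-1/2}u:(a,u)\in\Gamma^\perp\}$, and
\[
\omega(Ja+C^{-1/2}u,Ja'+C^{-1/2}u')=\langle Iu,u'\rangle.
\]
The projection $\Gamma^\perp\to V$ has image $V\ominus U$ and kernel of dimension $\kappa$. This gives $\rk W^\perp=\rk(V\ominus U)$ and the last assertion. Next, $(W^\perp)_c$ is contained in $V_0$, and $W^\perp\cap V_0=V\ominus(V_1+\hat U)$. Hence $(W^\perp)_c=V\ominus\C(V_1+\hat U)$. Since $\delta$ is invariant under orthogonal complements,
\[
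\delta(W)=\delta(U)+\bigl(\dim\C(V_1+\hat U)-\dim\C U\bigr).
\]
Both summands are nonnegative, so the result follows.
\end{proof}

\subsection{The complex hyperbolic space}\hfill

We use the conventions of~\cite[\S2.2]{DDP}. Let $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$. The group $AN$ is simply transitive on $\C H^n$, which identifies $T_o\C H^n$ with $\g{a}\oplus\g{n}$. The vectors $B$ and $Z=JB$ have length one and are orthogonal to $\g{g}_\alpha$. For $X,X'\in\g{g}_\alpha$ we have
\[
[B,X]=\tfrac12X,\qquad[B,Z]=Z,\qquad[X,X']=\omega(X,X')Z,\qquad[X,Z]=0,
\]
and $\g{k}_0$ commutes with $B$ and $Z$.

Let $\g{h}\subset\g{k}_0\oplus\g{a}\oplus\g{n}$ and $g=\Exp(\xi+yZ)$, with $\xi\in\g{g}_\alpha$. The holomorphic isometry $g^{-1}$ maps $T_{g(o)}(H\cdot g(o))$ onto the projection $\T$ of $\Ad(g^{-1})\g{h}$ to $\g{a}\oplus\g{n}$. Thus $H\cdot g(o)$ is CR if and only if $\T$ is. Expanding $e^{-\ad(\xi+yZ)}$, we see that an element $T+aB+X+xZ\in\g{h}$, with $T\in\g{k}_0$ and $X\in\g{g}_\alpha$, contributes to $\T$ the vector
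\begin{equation}\label{eq:tangent}
aB+X+T\xi+\tfrac a2\xi+\bigl(x+ay-\omega(\xi,X)-\tfrac12\omega(\xi,T\xi)\bigr)Z.
\end{equation}

We also use the projective model. If $(\cdot,\cdot)$ is the Hermitian form of $\C^{1,n}$, then the Killing fields of $S,T\in\g{u}(1,n)$ satisfy, up to a fixed nonzero real factor,
\begin{equation}\label{eq:projective}
\omega_{[z]}(S,T)=i([S,T]z,z)/(z,z).
\end{equation}

Finally, let $H\subset H'$ be connected groups of isometries whose orbits through $p$ have the same dimension. Then these orbits coincide, because $H\cdot p$ is complete and open in $H'\cdot p$.

\section{Proof of Theorem A}

We first solve a problem about Euclidean motions. We then decide which orbits in normal form are CR, and finally reduce an arbitrary orbit to normal form.

Let $\g{w}\subset E$ be as in Section~2, and let $\g{q}\subset\g{u}(E)$ be a subalgebra preserving $\g{w}$. Then $\g{q}$ preserves $\g{r}$ and $V$, and commutes with $I$ and $C$. Let $\xi=J\eta+C^{1/2}v\in\g{w}^\perp$. Let $c\colon\g{q}\to\g{w}^\perp$ be a linear map that vanishes on $[\g{q},\g{q}]$ and whose values are annihilated by $\g{q}$. We write $c=J\tau+C^{1/2}\sigma$, with $\tau\colon\g{q}\to\g{r}$ and $\sigma\colon\g{q}\to V$, and define $\g{q}_\eta$ and $\g{l}$ as in the introduction.

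\begin{proposition}\label{prop:euclidean}
Let $W=\g{w}\oplus\{T\xi+c(T):T\in\g{q}\}$.
\begin{enumerate}[\rm(a)]
\item If $\sigma(\g{q})$ is a totally real subspace of $V_0$, then $W$ is CR if and only if $\g{l}v$ is CR and~\eqref{star} holds.
\item If $W$ is CR, and $c(T)=0$ whenever $T\xi=0$, then $\sigma(\g{q})$ is a totally real subspace of $V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:reduction}. Since $T\eta\perp\tau(T)$, we have
\[
U=\{Tv+\sigma(T):T\in\g{q}_\eta\},\qquad\hat U=\{Tv+\sigma(T):T\in\g{q}\}.
\]
As $\g{l}\supset[\g{q}_\eta,\g{q}_\eta]$, we can write $\g{q}_\eta=\g{l}\oplus\g{s}$ with $\g{s}$ central in $\g{q}_\eta$. Note that $\sigma$ is injective on $\g{s}$. Let $\pi$ be the orthogonal projection of $V$ onto the subspace $V^{\g{q}}$ annihilated by $\g{q}$. It is complex linear and vanishes on $\g{q}v$. By~\eqref{eq:comm}, $\rk U=\rk\g{l}v+\rk\sigma(\g{s})$. Also, $U_c\cap\ker\pi=(\g{l}v)_c$. Therefore
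\begin{equation}\label{eq:deltaU}
\delta(U)=\delta(\g{l}v)+\bigl(\rk\sigma(\g{s})-\dim\pi(U_c)\bigr).
\end{equation}
The second summand is nonnegative, because $\pi(U_c)$ is a complex subspace of $\sigma(\g{s})$. Every vector of $\C U$ has the form
\begin{equation}\label{eq:CU}
u+(S_1v+IS_2v)+\bigl(\sigma(S_1)+I\sigma(S_2)\bigr),\qquad u\in\C\g{l}v,\quad S_1,S_2\in\g{s},
\end{equation}
and the last term is its image under $\pi$.

(a) By~\eqref{eq:deltaU}, $U$ is CR if and only if $\g{l}v$ is. Assume $V_1+\hat U\subset\C U$. Applying $\pi$ gives $\sigma(\g{q})\subset\C\sigma(\g{s})$, and so $\sigma(\g{q})=\sigma(\g{s})$ because $\sigma(\g{q})$ is totally real. The space $V_1+(\ker\sigma)v$ lies in $\C U$ and is orthogonal to $\C\sigma(\g{q})$. Hence its vectors have $S_1=S_2=0$ in~\eqref{eq:CU}, which proves~\eqref{star}. Conversely, \eqref{star} gives $\hat U=U+(\ker\sigma)v$, and then $V_1+\hat U\subset\C U$.

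(b) By Lemma~\ref{lem:reduction} and~\eqref{eq:deltaU}, $\g{l}v$ is CR, $\rk\sigma(\g{s})=\dim\pi(U_c)$, and $V_1+\hat U\subset\C U$. We claim that, for $S_1,S_2\in\g{s}$ and $T$ in the center $\g{z}(\g{q})$,
\begin{equation}\label{eq:claim}
(S_1-T)v+IS_2v\in\C\g{l}v\quad\Longrightarrow\quad S_2=0.
\end{equation}
Indeed, Lemma~\ref{lem:split} gives $T'\in\g{l}$ with $S_2v=T'v$. Then $(S_2-T')\xi=0$, so $\sigma(S_2)=\sigma(S_2-T')=0$ by hypothesis, and $S_2=0$.

We use the claim three times. First, let $w\in U_c$. Modulo $\g{l}v$, write $w\equiv S_2v+\sigma(S_2)$ and $-Iw\equiv S_1v+\sigma(S_1)$. Then $S_1v+IS_2v\in\C\g{l}v$, so $\pi(w)=\sigma(S_2)=0$. It follows that $\sigma(\g{s})$ is totally real.

Second, for $T\in\g{z}(\g{q})$, write $Tv+\sigma(T)$ as in~\eqref{eq:CU}. By~\eqref{eq:claim}, $S_2=0$, and so $\sigma(T)=\sigma(S_1)$. Thus $\sigma(\g{q})=\sigma(\g{z}(\g{q}))=\sigma(\g{s})$.

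Third, write a vector of $V_1\cap V^{\g{q}}$ as in~\eqref{eq:CU}. Again $S_2=0$, so the complex space $V_1\cap V^{\g{q}}$ lies in the totally real space $\sigma(\g{s})$ and must be zero. Hence $\sigma(\g{q})\subset V^{\g{q}}\subset V_0$.
\end{proof}

The bracket relations show that the spaces $\g{h}$ in Theorem~A are subalgebras. In the next result we allow more general base points in two of the cases.

\begin{proposition}\label{prop:forms}
In cases {\rm(i)} and {\rm(ii)} of Theorem~A, $H\cdot p$ is CR if and only if $\g{l}v$ is CR and~\eqref{star} holds. In cases {\rm(v)} and {\rm(vi)}, it is CR if and only if $\g{l}v$ is CR. Moreover, for arbitrary $\eta\in\g{r}$, $v\in V$ and $y\in\R$:
\begin{itemize}
\item if $\g{h}$ is as in {\rm(iii)}, then $H\cdot\Exp(\xi+yZ)(o)$ is CR if and only if $\eta=0$ and $\g{l}v$ is CR;
\item if $\g{h}$ is as in {\rm(iv)}, then $H\cdot\Exp(\xi)(o)$ is CR if and only if $\g{l}v$ is CR, \eqref{star} holds, and $Iv$, $T_0v\in\g{l}v$.
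\end{itemize}
\end{proposition}

\begin{proof}
(i): Here $V=V_0$ and $\xi=J\eta+v$. On $\g{a}\oplus\g{n}$ we define a complex linear form and a complex linear automorphism by
\[
\psi(X)=\langle X,\eta-\tfrac12Jv\rangle+i\langle X,J\eta+\tfrac12v\rangle,\qquad\Psi(X)=X+\psi(X)Z.
\]
For $X\in\g{r}$ and $T\in\g{q}$ we have
\[
\psi\bigl(X+T\xi+\sigma(T)\bigr)=-\omega(\xi,X)-\tfrac12\omega(\xi,T\xi)\in\R.
\]
Since $\xi\perp\C\g{e}$, formula~\eqref{eq:tangent} gives $\T=\Psi(W)$, where $W=\g{r}\oplus\{T\xi+\sigma(T):T\in\g{q}\}$. As $W\subset\g{n}$ and $\omega(Z,\g{n})=0$, the map $\Psi|_W$ preserves $\omega$. Hence $\delta(\T)=\delta(W)$, and Proposition~\ref{prop:euclidean}(a) applies with $E=\g{a}\oplus\g{n}$.

(ii): By~\eqref{eq:tangent}, $\T=W\oplus\g{g}_{2\alpha}$, with $W\subset\g{g}_\alpha$ as in Proposition~\ref{prop:euclidean}. Again $\delta(\T)=\delta(W)$.

(iii): With $\Psi$ as above, $\T=\R D\oplus\T'$, where $\T'=\Psi(\g{r}\oplus\g{q}\xi)$ and
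\[
D=B+\tfrac12\xi+T_0\xi+y'Z
\]
for some $y'\in\R$. The complex linear form $aB+X+xZ\mapsto x-ia-\psi(X)$ vanishes on $\T'$. Its value at $D$ has imaginary part $-1-\frac12\lVert\eta\rVert^2-\frac14\lVert v\rVert^2\neq0$. Thus it maps $\T$ onto a real line with kernel $\T'$, and so $\T_c\subset\T'$. Consequently
\[
\delta(\T)=\delta(\T')+(\rk\T-\rk\T').
\]
The vector $\Psi(\eta)=\eta+\lVert\eta\rVert^2Z$ lies in $\T'_r$, and $\omega(D,\Psi(\eta))=\frac12\lVert\eta\rVert^2$. If $\eta\neq0$, it follows that $\rk\T>\rk\T'$, and $\T$ is not CR. If $\eta=0$, then $\g{l}=\g{q}$, $\omega(D,\g{r})=0$, and $\omega(D,\Psi(Tv))=\omega(T_0v,Tv)=0$ for $T\in\g{q}$. Hence $D\in\T_r$ and $\delta(\T)=\delta(\T')=\delta(\g{l}v)$. Note that~\eqref{star} is automatic in this case.

(iv): Now $\T=\g{w}\oplus\g{g}_{2\alpha}\oplus\g{q}\xi\oplus\R(B+\frac12\xi+T_0\xi)$. We apply Lemma~\ref{lem:reduction} to the subspace $\g{w}\oplus\g{g}_{2\alpha}$ of $E=\g{a}\oplus\g{n}$. This replaces $\g{r}$ by $\g{r}\oplus\g{g}_{2\alpha}$ and leaves $V$ unchanged. We get $U=\g{l}v$ and $\hat U=\g{q}v+\R(\frac12v+T_0v)$. Hence $\T$ is CR if and only if $\g{l}v$ is CR, \eqref{star} holds, and $\frac12v+T_0v\in\C\g{l}v$. By Lemma~\ref{lem:split} with $S_1=T_0$ and $S_2=-\frac12I$, the last condition can be replaced by $Iv$, $T_0v\in\g{l}v$.

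(vi): The chart $v\mapsto[1:v]$ is holomorphic and equivariant. By~\eqref{eq:comm} and~\eqref{eq:projective}, the flat and hyperbolic K\"ahler forms are proportional on $\g{l}v$. So $\delta$ is the same for both.

(v): Let $q$ be the complex extension of the Lorentzian quadratic form of $\R^{1,k}$. Write $x=a+ib$ with $a$, $b$ real, so that $q(a)+q(b)<0$. If $q(x)=0$, then $a$ and $b$ would be orthogonal timelike vectors, which is impossible. So we can rescale $(x,v)$ to get $q(x)=-1$; this does not affect whether $\g{l}v$ is CR.

Near $p$, the space $\C H^n$ is thus identified, holomorphically and equivariantly, with an open subset of $\{q=-1\}\times\C^{n-k}$. The tangent space of the orbit becomes the product of $W=\g{so}(1,k)x$ and $\g{l}v$. These factors are $\omega$-orthogonal by~\eqref{eq:projective}, so $\delta$ is additive, and the second factor is treated as in (vi). If $b=0$, then $W$ is totally real of dimension $k$ by~\eqref{eq:projective}. Otherwise, $a$ is timelike and $b$ is spacelike and orthogonal to $a$. Then $W$ has dimension $2k-1$ and is a real hyperplane in the tangent space of the quadric. In both cases $\delta(W)=0$.
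\end{proof}

The reduction to normal form follows familiar lines; compare~\cite{CG} for subgroups of $\U(1,n)$ and~\cite{DS} for groups of Euclidean motions.

\begin{proof}[Proof of Theorem~A]
The listed orbits are CR by Proposition~\ref{prop:forms}. Conversely, let $M=H\cdot p$ be CR, with $H\subset\SU(1,n)$ connected. If $H$ fixes a point of $\C H^n$, we get (vi). There are three other possibilities.

Case (a): $H$ fixes no point of $\C H^n$ or of its ideal boundary. No null line of $\C^{1,n}$ is invariant, so every invariant complex subspace is nondegenerate. Thus $\C^{1,n}$ is an orthogonal sum of irreducible subspaces, and $\g{h}$ is reductive. One summand contains timelike vectors, and the center of $\g{h}$ acts on it by scalars. If $[\g{h},\g{h}]$ were compact, Cartan's fixed point theorem would give an $H$-invariant timelike line in that summand. Hence $\g{h}=\g{h}_1\oplus\g{l}$ is a sum of ideals with $\g{h}_1$ simple and noncompact.

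By the Karpelevich--Mostow theorem~\cite{Mo}, $\g{h}_1$ is invariant under a Cartan involution of $\g{su}(1,n)$. It is therefore generated by a Lie triple system, which must be complex or totally real. Up to conjugation, $\g{h}_1$ is the standard $\g{so}(1,k)$, $k\geq2$, or $\g{su}(1,k)$, $k\geq1$. By Schur's lemma, $\g{l}$ acts on $\C^{1,k}$ by scalars. So, modulo scalar matrices, $\g{l}\subset\g{u}(n-k)$. The first possibility gives (v).

In the second, let $S$ be the solvable Iwasawa group of $\SU(1,k)$. Both $\SU(1,k)$ and $\U(1)S$ are transitive on the timelike vectors of $\C^{1,k}$ of a given length. Hence $M$ is also an orbit of $S\times\U(1)L$, where $\U(1)L\subset\U(n-k)$. This group fixes a point at infinity, so we are in one of the remaining cases, in which we assume $\g{h}\subset\g{k}_0\oplus\g{a}\oplus\g{n}$.

Case (b): $\g{h}\not\subset\g{k}_0\oplus\g{n}$. The projection of $\g{h}$ to $\g{k}_0\oplus\g{a}$ is reductive and has its derived algebra in $\g{k}_0$. So it has a central element $B+T_0$, with $T_0\in\g{k}_0$. As $\ad(B+T_0)$ is invertible on $\g{g}_\alpha$ and on $\g{g}_{2\alpha}$, after conjugating by an element of $N$ we have $B+T_0\in\g{h}$. The eigenvalues of $\ad(B+T_0)$ on $\g{k}_0\oplus\g{a}$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$ have real parts $0$, $\frac12$ and $1$. Therefore
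\[
\g{h}=\g{q}\oplus\R(B+T_0)\oplus\g{w}\oplus\g{z},\qquad\g{q}\subset\g{k}_0,\quad\g{w}\subset\g{g}_\alpha,\quad\g{z}\subset\g{g}_{2\alpha},
\]
with $[T_0,\g{q}]=0$. If $\g{z}=0$, then $[\g{w},\g{w}]=0$, so $\g{w}$ is totally real. Moving $p$ by $\Exp(\R(B+T_0))$ and then by $\Exp(\g{w}\oplus\g{z})$, we get $p=\Exp(\xi+yZ)(o)$ with $\xi\perp\g{w}$ and $yZ\perp\g{z}$. Proposition~\ref{prop:forms} yields (iii) or (iv).

Case (c): $\g{h}\subset\g{k}_0\oplus\g{n}$. After applying an element of $A$, we have $p\in N\cdot o$. The image of $\g{h}$ in $(\g{k}_0\oplus\g{n})/\g{g}_{2\alpha}=\g{k}_0\ltimes\g{g}_\alpha$ has the form
\[
\bar{\g{h}}=\{T+c(T):T\in\g{q}\}\oplus\g{w},
\]
where $\g{q}\subset\g{k}_0$ normalizes $\g{w}\subset\g{g}_\alpha$ and $c\colon\g{q}\to\g{g}_\alpha\ominus\g{w}$ is a cocycle. Let $F\subset\g{g}_\alpha$ be the complex subspace annihilated by $\g{q}$. The first cohomology of a reductive Lie algebra with values in a semisimple module without invariants is zero~\cite{HS}, and conjugation by $\Exp(\g{g}_\alpha\ominus\g{w})$ changes $c$ by an arbitrary coboundary. So we may assume $c(\g{q})\subset F$, and then $c([\g{q},\g{q}])=0$. The group $\Exp(F\oplus\g{g}_{2\alpha})$ does not change $\bar{\g{h}}$. Using it, and moving $p$ along $M$, we arrange that $p=\Exp(\xi)(o)$ with $\xi\in\g{g}_\alpha\ominus(\g{w}+F)$.

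Assume $\g{g}_{2\alpha}\subset\g{h}$. Then $\T=W\oplus\g{g}_{2\alpha}$, with $W$ as in Proposition~\ref{prop:euclidean}. Adding $\{c(T):T\xi=0\}\subset F$ to $\g{w}$ gives a subalgebra with the same $\T$, and hence the same orbit. Once $c$ is projected onto the complement of the new $\g{w}$, the hypothesis of Proposition~\ref{prop:euclidean}(b) holds. Thus $\g{e}=\sigma(\g{q})$ is totally real in $V_0$ and $c=\sigma+J\tau$. Proposition~\ref{prop:forms} yields (ii).

Finally, assume $\g{h}\cap\g{g}_{2\alpha}=0$. Taking brackets of lifts to $\g{h}$ of vectors of $\g{w}$ shows that $\g{w}=\g{r}$ is totally real. Doing the same for the elements $T+c(T)+X$, with $T\in\g{z}(\g{q})$ and $X\in\g{r}\cap F$, shows that $c(\g{q})\oplus(\g{r}\cap F)$ is totally real. Since $\g{r}=(\g{r}\cap F)\oplus[\g{q},\g{r}]$ and $[\g{q},\g{r}]\perp F$, the space $\g{e}=c(\g{q})$ is totally real and lies in $V_0$.

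The lifts of $T+c(T)$ and $X\in\g{r}$ now have bracket $TX$, so $[\g{q},\g{r}]\subset\g{h}$. Hence the lift of $X\in\g{r}$ is $X+\langle X,\eta_0\rangle Z$, for a fixed $\eta_0\in\g{r}\cap F$. After applying $\Exp(J\eta_0)$, which replaces $\xi$ by $\xi+J\eta_0$, we have $\g{r}\subset\g{h}$. Write the lift of $T+c(T)$ as $T+\sigma(T)$. Then $[T+\sigma(T),T'+\sigma(T')]=[T,T']$, so $\sigma$ vanishes on $[\g{q},\g{q}]$. Proposition~\ref{prop:forms} yields (i).
\end{proof}

\begin{remark}\label{rem:closure}
Let $\bar L$ be the closure of a connected group $L\subset\U(V)$. Then $[\bar{\g{l}},\bar{\g{l}}]\subset\g{l}$, so $\rk\g{l}v=\rk\bar{\g{l}}v$ by~\eqref{eq:comm}. By~\eqref{eq:delta}, $L\cdot v$ is CR if and only if $\bar L\cdot v$ is CR and $\g{l}v\supset(\bar{\g{l}}v)_c$. Thus all cores are obtained from the compact ones by choosing a subspace $\g{l}\supset[\bar{\g{l}},\bar{\g{l}}]$ subject to this linear condition.
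\end{remark}

\section{Proof of Theorem B}

Let $L\subset\U(V)$ be compact and connected, and let $(\cdot,\cdot)$ be the Hermitian product of $V$, linear in the first argument. The moment map $\mu\colon V\to i\g{l}$ is defined by
\[
\tr(\mu(x)X)=(Xx,x),\qquad X\in\g{l}^\C.
\]
For $\beta\in i\g{l}$, let $\g{l}_\beta$ be its centralizer in $\g{l}$. Let $P_\beta$ be the parabolic subgroup whose Lie algebra $\g{p}_\beta$ is the sum of the eigenspaces of $\ad\beta$ with nonpositive eigenvalue. Our starting point is that $\delta$ is the codimension of a parabolic orbit.

\begin{proposition}\label{prop:defect}
Let $\beta=\mu(v)$. Then $(\g{l}v)_r=\g{l}_\beta v$, the isotropy algebra of $P_\beta$ at $v$ is $(\g{l}_v)^\C$, and
\[
\delta(\g{l}v)=\dim L^\C\cdot v-\dim P_\beta\cdot v.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:comm}, $2\omega(Sv,Tv)=i\tr([\beta,S]T)$ for $S,T\in\g{l}$. This gives the first assertion, the inclusion $\g{l}_v\subset\g{l}_\beta$, and $\rk\g{l}v=\dim\g{l}-\dim\g{l}_\beta$. If $X=\sum_\lambda X_\lambda$ is the decomposition of $X\in\g{l}^\C$ into eigenvectors of $\ad\beta$, then
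\begin{equation}\label{eq:positivity}
\lVert X^*v\rVert^2-\lVert Xv\rVert^2=\tr([\beta,X]X^*)=\sum_\lambda\lambda\lVert X_\lambda\rVert^2.
\end{equation}
Thus $X\in\g{p}_\beta$ and $Xv=0$ imply $X^*v=0$, which proves the second assertion. Hence
\[
\dim P_\beta\cdot v=\dim\g{l}+\dim\g{l}_\beta-2\dim\g{l}_v=2\dim\g{l}v-\rk\g{l}v,
\]
and the formula follows from~\eqref{eq:delta}.
\end{proof}

Fix $v\in V$, and put $\beta=\mu(v)$ and $P=P_\beta$. The differential of a character of $P$ is $\tr(\gamma\,\cdot)$ for some weight $\gamma$, and these weights span $i\g{z}(\g{l}_\beta)$. Let $\g{b}$ be the real span of the weights of the algebraic characters that are trivial on the isotropy group $P_v$. The image of $P_v$ in the torus $P/[P,P]$ is an algebraic subgroup, so Proposition~\ref{prop:defect} gives
\[
\g{b}=\{\gamma\in i\g{z}(\g{l}_\beta):\tr(\gamma T)=0\text{ for all }T\in\g{l}_v\}.
\]
In particular, $\beta\in\g{b}$. For $\gamma\in\g{b}$, let $\ell_\gamma\colon P\to\R$ be the homomorphism with differential $2\operatorname{Re}\tr(\gamma\,\cdot)$. It is a real combination of functions $\log\lvert\chi\rvert^2$ with $\chi$ trivial on $P_v$. So we can define
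\[
\phi_\gamma\colon P\cdot v\to\R,\qquad\phi_\gamma(gv)=\lVert gv\rVert^2-\ell_\gamma(g),\quad g\in P.
\]
The derivative of $\phi_\gamma$ at $x$ in the direction $Xx$, $X\in\g{p}$, is $2\operatorname{Re}\tr((\mu(x)-\gamma)X)$. This expression is zero for $X\in\g{l}$, and $\g{l}+\g{p}=\g{l}^\C$. Therefore
\begin{equation}\label{eq:critical}
x\text{ is a critical point of }\phi_\gamma\quad\Longleftrightarrow\quad\mu(x)=\gamma.
\end{equation}

The next proof combines the convexity argument of~\cite{KN} with a version of the shifting trick, for which see Mumford's appendix to~\cite{Ne}.

\begin{lemma}\label{lem:convex}
The function $\phi_\beta$ has compact sublevel sets. Moreover, every $v'\in P\cdot v$ with $\mu(v')=\beta$ lies in $L\cdot v$.
\end{lemma}

\begin{proof}
Let $b_1<\dots<b_k$ be the eigenvalues of $\beta$ on $V$, and let $E_j$ be the sum of the first $j$ eigenspaces. Each $E_j$ is $P$-invariant. Let $u_j$ be a unit generator of the top exterior power of $E_j$, regarded as a vector in the exterior algebra of $V$. For $g\in L^\C$ put
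\[
\Phi(g)=\lVert gv\rVert^2-b_k\log\lvert\det g\rvert^2+\sum_{j<k}(b_{j+1}-b_j)\log\lVert gu_j\rVert^2.
\]
If $\Pi_j$ is the orthogonal projection onto $E_j$, then $\beta=b_k-\sum_{j<k}(b_{j+1}-b_j)\Pi_j$, and $Xu_j=\tr(\Pi_jX)u_j$ for $X\in\g{p}$. Hence $\Phi(lg)=\phi_\beta(gv)$ for $l\in L$ and $g\in P$. By~\eqref{eq:critical}, the identity is a critical point of $\Phi$.

Let $\g{m}=i(\g{l}\ominus\g{l}_v)$ and $0\neq X\in\g{m}$. Along $t\mapsto e^{tX}$, the first term of $\Phi$ has second derivative $4\lVert e^{tX}Xv\rVert^2>0$, and the second term is linear. The others are convex, being positive multiples of logarithms of sums of exponentials. Thus $\Phi(e^X)>\Phi(1)$. By convexity and the compactness of the unit sphere of $\g{m}$, there is $\varepsilon>0$ such that $\Phi(e^X)\geq\Phi(1)+\varepsilon\lVert X\rVert$ for $\lVert X\rVert\geq1$.

Mostow's decomposition~\cite{Mo} states that
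\begin{equation}\label{eq:Mostow}
L\times\g{m}\times i\g{l}_v\to L^\C,\qquad(l,X,X')\mapsto le^Xe^{X'},
\end{equation}
is a diffeomorphism. Since $e^{X'}\in P_v$, every point of $P\cdot v$ is of the form $le^Xv$ with $le^X\in P$, and $\phi_\beta$ takes the value $\Phi(e^X)$ there. As $P$ is closed, the sublevel sets of $\phi_\beta$ are compact. We also see that $v$ is a minimum point, and that all minimum points lie in $L\cdot v$.

Replacing $v$ by $v'$ changes $\phi_\beta$ by a constant. Hence $v'$ is a minimum point too, and $v'\in L\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(i): The function tends to $+\infty$ at infinity and at the zeros of $f_1\cdots f_r$, so it has a minimum point $v\in O$. Put $\beta=\sum_js_j\gamma_j$. The computation that led to~\eqref{eq:critical} gives $\mu(v)=\beta$.

In the representation of $L^\C$ on polynomials, $f_j$ is a $P$-eigenvector of weight $-\gamma_j$. So, with respect to a maximal torus of $L\cap P$, the weight $-\gamma_j$ is dominant for every Borel subgroup of $P$ containing that torus. Hence the roots of $\g{p}$ are nonpositive on each $\gamma_j$, and $P\subset P_\beta$. Now
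\[
O\subset P_\beta\cdot v\subset L^\C\cdot v\subset Y,
\]
and $O$ is dense in $Y$. By Proposition~\ref{prop:defect}, $L\cdot v$ is CR. By Lemma~\ref{lem:convex}, it contains all minimum points.

(ii): Let $L\cdot v$ be CR. Put $\beta=\mu(v)$, $P=P_\beta$, $O=P\cdot v$ and $Y=\overline{L^\C\cdot v}$. By Proposition~\ref{prop:defect}, $O$ is Zariski open in the irreducible variety $Y$. We have to construct the polynomials.

The set $\{\phi_\beta\leq\phi_\beta(v)+1\}$ is compact, and on it $\phi_\gamma\to\phi_\beta$ uniformly as $\gamma\to\beta$ in $\g{b}$. So, for $\gamma$ close to $\beta$, the function $\phi_\gamma$ has a local minimum $v'\in O$, and $\mu(v')=\gamma$ by~\eqref{eq:critical}. For such $\gamma$ we also have $P_\gamma=P$, since $\gamma$ centralizes $\g{l}_\beta$. Applying Lemma~\ref{lem:convex} at $v'$, we conclude that $\phi_\gamma$ has compact sublevel sets.

Assume in addition that $d\gamma$, for some positive integer $d$, is the weight of a character $\chi$ trivial on $P_v$. Such elements $\gamma$ are dense in $\g{b}$. The formula $f(gv)=\chi(g)$ defines a regular function on $O$ without zeros, and
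\[
\lvert f(x)\rvert^{2/d}=\exp\bigl(\lVert x\rVert^2-\phi_\gamma(x)\bigr).
\]
Thus $f(x)\to0$ when $x$ approaches a point of $Y\setminus O$.

The normalization $\tilde Y\to Y$ is an isomorphism over the smooth open set $O$. The rational function $f$ is locally bounded on $\tilde Y$, hence regular, and it vanishes on $\tilde Y\setminus O$. That set contains the zeros of the conductor, the largest ideal of $\C[\tilde Y]$ contained in $\C[Y]$. By the Nullstellensatz, a power of $f$ belongs to $\C[Y]$. As $L^\C$ is reductive, the restriction map $\C[V]\to\C[Y]$ has an equivariant linear section. We obtain a $P$-semi-invariant polynomial on $V$ whose weight is a positive multiple of $\gamma$ and whose zero set in $Y$ is $Y\setminus O$.

Finally, $\beta$ is a convex combination, with positive coefficients, of finitely many such elements $\gamma$. The corresponding polynomials form a parabolic datum with $\beta=\sum_js_j\gamma_j$ and $s_j>0$. The function in (i) differs from $\phi_\beta$ by a constant, so its minimum points lie in $L\cdot v$.

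(iii): By the proof of (i), the orbit $L\cdot v$ determines $Y=\overline{L^\C\cdot v}$ and the conjugacy class of $\sum_js_j\gamma_j=\mu(v)$. Conversely, if these agree for two CR orbits, choose points $v$, $v'$ in them with $\mu(v)=\mu(v')=\beta$. The orbits $P_\beta\cdot v$ and $P_\beta\cdot v'$ are Zariski open in $Y$, so they coincide. Lemma~\ref{lem:convex} gives $v'\in L\cdot v$.
\end{proof}

\begin{remark}
For a CR core with $L$ compact, the inclusions in Theorem~A depend only on $Y$, and not on the parameters $s_j$. Indeed, a connected group of complex affine maps containing $L^\C$ preserves $Y$ if and only if its orbit through $v$ has tangent space $\C\g{l}v$. So the inclusion in~\eqref{star} says that $Y$ is invariant under the translations by $V_1$ and under the group generated by $\ker\sigma$. By Lemma~\ref{lem:split}, the additional condition in (iv) says that $Y$ is a cone invariant under $e^{\R T_0}$.
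\end{remark}

\begin{remark}
There are cores that are neither totally real nor contained in a spherical variety. Let $L=\SU(k)$, $k\geq3$, act on $S^k\C^k$, and let $v=\prod_j(e_j+a\sum_ie_i)$, with $a>0$. The isotropy algebra of $L^\C$ at $v$ is a Cartan subalgebra. It meets $\g{l}$ trivially, since no two factors of $v$ are orthogonal. Thus $\dim(\g{l}v)_c=2(k-1)$. As $\mu(v)$ commutes with the permutation matrices, $\rk\g{l}v\leq2(k-1)$. Hence $L\cdot v$ is CR, although $L^\C\cdot v$ has larger dimension than a Borel subgroup.
\end{remark}

\section{Proof of Corollary C}

We begin with the linear orbits.

\begin{lemma}\label{lem:hypersurface}
Let $M$ be an orbit of a connected subgroup of $\U(V)$, with $\dim M>1$. Then $M$ is CR of hypersurface type if and only if $M=L\cdot v$ with $L$ and $v$ as in Corollary~C{\rm(e)}.
\end{lemma}

\begin{proof}
Let $v$ be a sum of highest weight vectors for a Borel subalgebra $\g{t}^\C\oplus\g{u}$, with weights spanning a line. Then $\g{l}v=\g{u}^*v+\g{t}v$, where $\g{u}^*v$ is complex and $\g{t}v$ is a line orthogonal to it. So $L\cdot v$ is of hypersurface type.

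For semisimple $L$, an orbit $L\cdot x$ is totally real if and only if $\mu(x)=0$. In that case, put $\g{m}=i(\g{l}\ominus\g{l}_x)$. By Proposition~\ref{prop:defect} and~\eqref{eq:Mostow}, the map $L\times_{L_x^0}\g{m}\to L^\C\cdot x$, $[l,X]\mapsto le^Xx$, is a covering. An $L$-orbit is of hypersurface type exactly when it is a real hypersurface of its $L^\C$-orbit. Hence the $L$-orbits of hypersurface type and dimension greater than one in $L^\C\cdot x$ are precisely those of the second kind in (e).

Now let $M=L\cdot v$ be of hypersurface type. By~\eqref{eq:comm}, $\omega$ has rank $\dim M-1>0$ on the orbit of the semisimple part of $L$. The moment map of that group therefore has a nonzero value $\beta$ at $v$, and $i\beta v$ is a nonzero vector in the radical. So that orbit is $M$, and we may assume that $L$ is compact and semisimple. Then $\g{l}_\beta=\g{l}_v\oplus\R i\beta$, orthogonally.

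Consider the solution of $\dot x=-\mu(x)x$ with $x(0)=v$. It exists for all $t\geq0$, since $\lVert x\rVert$ decreases, and it stays in $L^\C\cdot v$. The flow is $L$-equivariant, so each $L\cdot x(t)$ is a hypersurface of $L^\C\cdot v$. Also $\mu(x(t))\neq0$, as the zeros of $\mu$ are stationary. Both $\mu(x)x$ and the orthogonal projection $x^\top$ of $x$ to $\g{l}^\C x$ are nonzero and normal to $\g{l}x$. Hence $\mu(x)x=a(t)x^\top$ with $a(t)\in\R$. For $X\in i\g{l}$ we get
\[
\frac{d}{dt}\tr(\mu(x)X)=-2\langle Xx,\mu(x)x\rangle=-2a(t)\tr(\mu(x)X).
\]
Thus $\mu(x(t))$ is a positive multiple of $\beta$, and $x(t)=e^{-s(t)\beta}v$ with $s$ increasing.

If $s$ is bounded, then $x(t)$ converges to a stationary point in $L^\C\cdot v$. This point is a zero of $\mu$, so $M$ is of the second kind.

Assume $s\to\infty$, and let $X$ be an eigenvector of $\ad\beta$ with positive eigenvalue. By Proposition~\ref{prop:defect}, $Xv=X'v$ for some $X'\in\g{p}_\beta$. Then $\Ad(e^{-s\beta})(X-X')$ annihilates $x(t)$, and~\eqref{eq:positivity} at $x(t)$ gives
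\[
\sum_\lambda\lambda e^{-2s\lambda}\lVert(X-X')_\lambda\rVert^2\geq0.
\]
Letting $s\to\infty$, we see that the components with $\lambda<0$ vanish. So $X'\in\g{l}_\beta^\C$ and $Xv\in\C\beta v$. Since $(Xv,v)=\tr(\beta X)=0$ and $(\beta v,v)\neq0$, we get $Xv=0$. Moreover, $v$ is annihilated by $\g{l}_v=\g{l}_\beta\ominus\R i\beta$. Hence $v$ is a sum of highest weight vectors whose weights span $\R\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Let $M$ be as in Theorem~A. Put $\rho=\dim(\g{l}v)_r$, and let $\kappa$ be the codimension of $\{T\eta+\tau(T):T\in\g{q}\}$ in $\g{r}$. By Lemma~\ref{lem:reduction} and the proofs of Propositions~\ref{prop:euclidean} and~\ref{prop:forms}, the rank of the totally real distribution of $M$ is
\[
\begin{array}{ll@{\qquad}ll}
\text{(i)}&\rho+\kappa+\dim\sigma(\g{q}),&\text{(ii)}&1+\rho+\kappa+\dim\sigma(\g{q}),\\
\text{(iii)}&1+\rho+\dim\g{r},&\text{(iv)}&\rho+\kappa,\\
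\text{(v)}&\rho+1\text{ or }\rho+k,&\text{(vi)}&\rho.
\end{array}
\]
In (v), the first value occurs exactly when $\SO^0(1,k)\cdot p$ has dimension $2k-1$. Together with Lemma~\ref{lem:hypersurface} and the first paragraph of its proof, this shows that (b)--(e) are of hypersurface type. For (a) this is clear.

Conversely, assume that the rank is one and $\dim M>1$. We make three observations.

First, if $\rho=0$, then $\g{l}v$ is complex and orthogonal to $v$, so $\g{l}v=0$ by~\eqref{eq:comm}. In cases (i)--(iv), condition~\eqref{star} then gives $V_1=0$ and $(\ker\sigma)v=0$.

Second, if $\tau=0$ and $\kappa=0$, then $\g{r}=0$, because $\g{q}\eta\perp\eta$.

Third, suppose that $\sigma=0$ and $v\in V_1$ in case (ii) or (iv). Then $M$ lies in the totally geodesic $\C H^k$ tangent to $\g{a}\oplus\C\g{w}\oplus\g{g}_{2\alpha}$. This space equals $\C\T$, so $M$ is a real hypersurface of $\C H^k$ and we get (a).

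We now go through the cases. In case (i), if $\rho=1$, then $\sigma=0$ and $\g{r}=0$, so $H$ fixes $o$ and we are in case (vi). If $\dim\sigma(\g{q})=1$, then $M$ is a curve. If $\kappa=1$, then $\sigma=0$ and $\g{q}v=0$. Since $\Exp(v)$ centralizes $H$, we may take $v=0$. As $M$ is not a curve, $\eta\neq0$ and $\g{q}\eta=\g{r}\ominus\R\eta$, which gives (c).

In case (ii) we have $\sigma=0$ and $\rho=0$. As before we may take $v=0$, and we get (a). In case (iii), $M$ would be a curve.

In case (iv), if $\rho=0$, then $Iv\in\g{l}v$ forces $v=0$, and we get (a). If $\rho=1$, then $\g{r}=0$, $\g{l}=\g{q}$ and $(\g{l}v)_r=\R Iv$. So the center of $\g{l}$ preserves $\C v$, and $L\cdot[v]$ is a compact complex orbit in the projective space of $V$. By the Borel fixed point theorem, $v$ is a highest weight vector of an irreducible submodule $V'$. Since $V_1\subset\C\g{l}v\subset V'$, either $V_1=V'$ or $V_1=0$. The first possibility gives (a). In the second, $\g{w}$ is complex. Adding $T_0$ to $\g{l}$ does not change the orbit, and we obtain (d).

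Finally, in case (v) the core is a point and we get (b), while case (vi) gives (e) by Lemma~\ref{lem:hypersurface}.
\end{proof}

\end{document}
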